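\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{The obstructions to $4$-choosability for graphs\\ with few $6$-cycles on an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Planar graphs without $6$-cycles are $4$-choosable. Choi extended this to toroidal graphs that also avoid $K_5^-$, and he used strings of copies of $K_5^-$ to build infinitely many obstructions on every surface of Euler genus at least $2$. We prove that such strings are the only source of large obstructions, on every surface and even when some $6$-cycles are present. Let $G$ be a $K_5$-free graph of Euler genus $g$ that is critical for lists of size $4$, and suppose that $t$ edges meet all its $6$-cycles. Then $G$ arises from a multigraph with $O(g+t)$ edges by replacing the edges with chains of copies of $K_5^-$ and $K_2$. It follows that both $4$-colorability and $4$-choosability reduce in polynomial time to graphs with $O(g+t)$ vertices, and that graphs without $6$-cycles embedded with edge-width at least $c\log(g+2)$ are $4$-choosable. The linear and logarithmic dependence on $g$ are best possible.
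\end{abstract}

\section{Introduction}

Graphs are finite and simple; multigraphs may have loops and parallel edges. We write $K_5^-$ for $K_5$ minus an edge and call $K_4$ minus an edge a \emph{diamond}. A \emph{$4$-list assignment} $L$ gives each vertex a set $L(v)$ of four colors, and an \emph{$L$-coloring} is a proper coloring that uses a color of $L(v)$ on each $v$. A graph is \emph{$4$-choosable} if it has an $L$-coloring for every $4$-list assignment $L$. It is \emph{critical} if, for some $4$-list assignment $L$, it has no $L$-coloring but all its proper subgraphs do. Every graph that is not $4$-choosable has a critical subgraph.

Planar graphs are $5$-choosable \cite{Th94} but need not be $4$-choosable \cite{Vo}, and deciding whether they are is $\Pi_2^p$-complete \cite{Gu}. Planar graphs without $6$-cycles are $4$-choosable \cite{FJMS,WL}. Cai, Wang, and Zhu \cite{CWZ} conjectured that this persists on the torus once $K_5$ is excluded. Choi \cite{Ch} refuted the conjecture by joining copies of $K_5^-$ end to end and closing the string with an edge. He proved that excluding $K_5^-$ does suffice on the torus, and he recorded Kostochka's question of whether excluding $K_5$ suffices on the projective plane. Chen and Wang \cite{CW} later strengthened Choi's theorem for the same class of toroidal graphs.

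On a general surface, the model result is Thomassen's theorem \cite{Th97} that there are finitely many minimal graphs that are not $5$-colorable. Postle and Thomas \cite{PT} proved that the minimal obstructions have size linear in the genus, for lists of size $5$, and for lists of size $4$ in triangle-free graphs. Choi's examples embed in every surface of Euler genus at least $2$, so no finiteness theorem of this kind holds for graphs without $6$-cycles. This leaves the following question.

\begin{question}
What are the critical graphs without $6$-cycles on a given surface, and can they be detected efficiently?
\end{question}

The two vertices of degree $3$ in $K_5^-$ are its \emph{tips}, and the other three are its \emph{cores}. A \emph{chain} is obtained from a path with at least one edge by replacing some, possibly none, of the edges $uv$ by a copy of $K_5^-$ with tips $u$ and $v$. These copies and the remaining edges are the \emph{links} of the chain. Identifying the two ends of a chain gives a \emph{closed chain}. Choi's examples, which are instances of the Haj\'os construction, are closed chains. Our main result says that critical graphs consist of chains attached to a small skeleton.

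\begin{theorem}\label{main}
Let $G$ be a critical graph of Euler genus $g$ that contains no $K_5$, and suppose that some set of $t\ge0$ edges meets every $6$-cycle of $G$. Then $g+2t\ge2$, and either $G$ is a closed chain, or $G$ is obtained from a multigraph with at most $5000(g+2t-2)$ edges by replacing each edge with a chain.
\end{theorem}

For $t=0$, the case $g\le1$ answers Kostochka's question affirmatively, and the case $g=2$ contains Choi's theorem. Our interest is in general $g$ and $t$, where we obtain three consequences. The first is immediate, since critical graphs have minimum degree at least $4$.

\begin{corollary}
If the graph in Theorem~\ref{main} contains no $K_5^-$, then it has at most $5000(g+2t-2)$ edges. Thus each surface carries only finitely many critical graphs with neither $K_5^-$ nor $6$-cycles.
\end{corollary}

\begin{theorem}\label{kernel}
Let $G$ be an $n$-vertex graph of Euler genus $g$ in which $t$ edges meet every $6$-cycle, and let $k=g+t+2$. From $G$ alone, one can compute in polynomial time a graph with $O(k)$ vertices that is $4$-colorable exactly when $G$ is, and $4$-choosable exactly when $G$ is. Hence $4$-colorability can be decided in time $2^{O(k)}+n^{O(1)}$, and $4$-choosability in time $2^{O(k\log k)}+n^{O(1)}$.
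\end{theorem}

The \emph{edge-width} of an embedded graph is the length of its shortest noncontractible cycle.

\begin{theorem}\label{width}
There is a constant $c$ such that every graph without $6$-cycles embedded with edge-width at least $c\log(g+2)$ in a surface of Euler genus $g$ is $4$-choosable.
\end{theorem}

The proof uses discharging, and its reducible configurations are among those of \cite{Ch}. The difference is that we move the charge to whole clusters of triangles and apply Euler's formula a second time inside each cluster. This gives a formula for the charge of a cluster that is valid however the cluster is embedded. We have not tried to optimize the constants, and we do not settle the corresponding problem for $7$-cycles.

Section~\ref{sec:lem} describes the clusters and the faces that meet them, and Section~\ref{sec:dis} contains the discharging. We deduce the theorems above in Section~\ref{sec:con} and show in Section~\ref{sec:sharp} that they are sharp.

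\section{Lemmas}\label{sec:lem}

A vertex of degree $4$ is \emph{low}. A graph is \emph{reduced} if it has minimum degree at least $4$ and no four low vertices induce a diamond. A diamond can be colored from any lists whose sizes are at least its degrees \cite{ERT}. So a coloring from lists of size $4$ always extends to a vertex of degree at most $3$, and to an induced diamond of low vertices. In particular, critical graphs are connected and reduced. The core of the paper is the following statement, which does not mention coloring.

\begin{theorem}\label{structure}
Let $G$ be a connected reduced graph of Euler genus $g$ with neither $K_5$ nor $6$-cycles. Then $g\ge2$, and either $G$ is a closed chain, or $G$ is obtained from a multigraph with at most $5000(g-2)$ edges by replacing each edge with a chain.
\end{theorem}

In this section and the next, $G$ is such a graph, with a fixed cellular embedding of Euler genus $g$; see \cite{MT} for background on embeddings. The length of a face $f$ is $d(f)$. A \emph{corner} is an angle between two consecutive edges at a vertex. Because $G$ is simple and has minimum degree at least $4$, we have two basic facts.

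\begin{enumerate}[(F1)]
\item Distinct corners are formed by distinct pairs of edges. That is, face boundaries never traverse the same path of two edges twice.
\item A face of length at most $5$ is bounded by a cycle. A $6$-face is not bounded by a cycle, so its boundary consists of two triangles with a common vertex.
\end{enumerate}

An edge in no triangle is \emph{free}. On the other edges, take the equivalence relation generated by lying in a common triangle. The subgraph formed by an equivalence class is a \emph{cluster}. The \emph{cone} over a graph $\Lambda$ is obtained by adding a vertex $h$ adjacent to all of $\Lambda$. The cone over a star with $m\ge1$ edges is a \emph{book}. It consists of an edge, the \emph{spine}, and $m$ vertices adjacent to both ends of the spine, the \emph{pages}. A triangle is a book in which any edge can serve as the spine. The cone over a path on four vertices is a \emph{fan}.

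\begin{lemma}\label{clusters}
Every cluster is an induced subgraph and is the cone over a graph $\Lambda$, where $\Lambda$ is a tree of diameter at most $3$, a star plus an edge, a $4$-cycle, or a diamond.
\end{lemma}

\begin{proof}
Build the cluster by adding triangles one at a time, each sharing an edge with the current graph. We show that the current graph remains a cone, with apex $h$ say, over a connected graph $\Lambda$. This is clear unless we add a new vertex $w$ adjacent to both ends of an edge $xy$ of $\Lambda$. In that case $xy$ lies on no path with four vertices in $\Lambda$, since such a path forms a $6$-cycle with $h$ and $w$. Hence $\Lambda$ is a triangle or a star. So $x$ or $y$ is adjacent to all other vertices, and it serves as the new apex.

The cluster is induced because any edge between two vertices of $\Lambda$ forms a triangle with $h$. Finally, $\Lambda$ has no path on five vertices and is not $K_4$. The connected graphs with these properties are those listed.
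\end{proof}

\begin{lemma}\label{faces}
Let $f$ be a face with an edge in a cluster $B$ and an edge outside $B$.
\begin{enumerate}[$(i)$]
\item If $d(f)=6$, then the boundary of $f$ consists of a triangle of $B$ that bounds no face and a triangle of another cluster. In particular, $f$ has no free edge.
\item If $d(f)\le5$, then $B$ is a book, and for some labeling $xy$ of its spine, $f$ is one of the following, where $a,b$ are pages and $u,v,w\notin V(B)$:
\[
xuvy,\qquad xuvya,\qquad axbw,\qquad axybw.
\]
The last two occur only if $B$ is a diamond.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(i)$ follows from (F1) and (F2). For $(ii)$, write $B$ as the cone over $\Lambda$ with apex $h$. Since $B$ is induced, the cycle bounding $f$ contains a path $P$ of length $2$, $3$, or $4$ with distinct ends $p,q\in V(B)$ and no internal vertex in $B$.

Any two vertices of $B$ are joined in $B$ by a path of length $2$, so $P$ does not have length $4$.

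Unless $pq$ is the spine of a book, $B$ has a $p,q$-path of length $3$. Indeed, if $p,q\in V(\Lambda)$, then one of them, say $p$, has a neighbor $p'\ne q$ in $\Lambda$, and we take $pp'hq$. If $p=h$, then we use a path of two edges in $\Lambda$ that ends at $q$. So $P$ has length $3$ only if $pq$ is the spine of a book.

If $P$ has length $2$, then $p$ and $q$ are nonadjacent, as otherwise $P\subseteq B$. If they have distinct neighbors $p',q'$ in $\Lambda$, then $pp'hq'q$ forms a $6$-cycle with $P$. So both are leaves of $\Lambda$ at one vertex $z$. A third neighbor $z'$ of $z$ in $\Lambda$ would give the path $pzz'hq$ and again a $6$-cycle. Hence $B$ is a diamond with pages $p,q$.

Completing these two kinds of paths to cycles of length at most $5$ that use an edge of $B$ gives the stated list.
\end{proof}

\begin{lemma}\label{four}
Let $Q$ be a $4$-face with an edge that is free or lies in a cluster that is a triangle. Then no other $4$-face shares an edge with $Q$. If an edge of $Q$ lies in a cluster that is a triangle, then the other three edges of $Q$ are free.
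\end{lemma}

\begin{proof}
Write $Q=abcd$. It has no chord, since a chord would put all its edges in a cluster containing a diamond. Let $abc'd'$ be another $4$-face. By (F1), $c'\ne c$ and $d'\ne d$. Since $Q$ has no chord, $c'\ne d$ and $d'\ne c$. So the two faces together contain a $6$-cycle, a contradiction.

Now let $abw$ be a cluster, and suppose that another edge of $Q$ lies in a triangle with third vertex $z$. Neither $w$ nor $z$ lies on $Q$. Also $z\ne w$, since otherwise $w$ is adjacent to $c$ or $d$ and the cluster is larger. Thus $V(Q)\cup\{w,z\}$ spans a $6$-cycle, a contradiction.
\end{proof}

For a vertex $v$ of a cluster $B$, let $d_B(v)$ be its degree in $B$. We call $v$ \emph{inner} if $d(v)=d_B(v)$ and \emph{loose} if $d(v)=d_B(v)+1$. The remaining edge at a loose vertex is free. A face is \emph{internal} to $B$ if all its edges lie in $B$. Let $B^+$ be obtained from $B$ by adding a vertex adjacent to all vertices of $B$ that are not inner.

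\begin{lemma}\label{internal}
A cluster $B$ with $n$ vertices and $e$ edges has at most $e-n+1$ internal faces. If $B^+$ is nonplanar, then it has at most $e-n$.
\end{lemma}

\begin{proof}
Restricting the embedding scheme of $G$ to $B$ gives a cellular embedding of $B$. It has at most $e-n+2$ faces, with equality only if it is planar. Every internal face is among them. Every vertex of $B$ that is not inner lies on one of the other faces, and such a vertex exists because $B$ has a vertex with $d_B(v)\le3$. This proves the first bound. If it is attained, then the embedding of $B$ is planar and one face contains all vertices that are not inner, so $B^+$ is planar.
\end{proof}

A \emph{bead} is an induced copy of $K_5^-$ whose cores are low. Every bead is a cluster. A \emph{joint} is a vertex of degree $6$ that is a tip of two beads. A fan with apex $h$ and path $abcd$ is \emph{tight} if it is a cluster, the vertices $h,b,c$ are low, and its three triangles bound faces. Since $G$ is reduced, a bead has at most one loose tip, and the vertices $a,d$ of a tight fan have degree at least $5$.

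\section{Discharging}\label{sec:dis}

Give each vertex $v$ the charge $d(v)-4$ and each face $f$ the charge $d(f)-4$. By Euler's formula, the total is $4(g-2)$. We move all charge to vertices and clusters, and write $\mu^*$ for the final charge.

A \emph{flag} is one end of one side of an edge. Thus an edge has four flags, a corner has two, and a face $f$ has $2d(f)$. The rules are as follows.

\begin{enumerate}[(R1)]
\item Each face divides its charge equally among its flags.
\item A flag on an edge of a cluster passes its charge to that cluster. A flag at a vertex $v$ on a free edge passes its charge to $B$ if $v$ is loose in a cluster $B$, and to $v$ otherwise.
\item Each vertex $v$ sends to each cluster $B$ containing it $d_B(v)-4$ if $v$ is inner, $d_B(v)-3$ if $v$ is loose, and $d_B(v)-2$ otherwise.
\item Suppose that a cluster $T$ is a triangle bounding a face, and that a $4$-face $Q$ shares an edge with $T$. For each of the other three edges of $Q$, both ends of that edge send $\frac1{15}$ to $T$.
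\end{enumerate}

All amounts in (R3) are nonnegative. The charge of a flag after (R1) is as follows.
\[
\begin{array}{c|cccccc}
d(f)&3&4&5&6&7&\ge8\\ \hline
\text{charge}&-1/6&0&1/10&1/6&3/14&\ge1/4
\end{array}
\]

Let $\alpha(v)$ be the number of clusters containing $v$, and let $\beta(v)$ be the number of free edges at $v$. We call $v$ \emph{rich} if it is neither inner nor loose in a cluster and $(\alpha(v),\beta(v))\ne(2,0)$.

\begin{claim}\label{vertices}
Every vertex has $\mu^*(v)\ge0$, and a rich vertex has $\mu^*(v)\ge\frac1{100}(\alpha(v)+\beta(v))$.
\end{claim}

\begin{proof}
By Lemma~\ref{four}, a vertex that pays in (R4) either has two free edges, or has one free edge and lies in a cluster that is a triangle. So it is neither inner nor loose. Inner and loose vertices therefore end with charge $0$.

Any other vertex keeps $\beta+2\alpha-4$ after (R3). This is nonnegative, since $\beta\ge4$ when $\alpha=0$ and $\beta\ge2$ when $\alpha=1$. By Lemma~\ref{four}, at most one side of a free edge lies on a $4$-face. Hence each free edge brings $v$ at least $\frac1{10}$ in (R2) and costs it at most $\frac1{15}$ in (R4). Thus $\mu^*(v)\ge\beta+2\alpha-4+\frac{\beta}{30}$, which implies the claim.
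\end{proof}

\begin{claim}\label{triangles}
A cluster $T$ that is a triangle has $\mu^*(T)\ge\frac15$.
\end{claim}

\begin{proof}
If $T$ bounds no face, then by Lemma~\ref{four} each of its edges has a side on a face of length at least $5$. So $\mu^*(T)\ge\frac35$.

If $T$ bounds a face, then by (F1) and Lemma~\ref{faces}, the other face at each of its edges has length $4$ or at least $7$. The former brings $\frac6{15}$ by (R4), and the latter brings at least $\frac37$. So $\mu^*(T)\ge-1+3\cdot\frac25=\frac15$.
\end{proof}

\begin{claim}\label{books}
A cluster $B$ that is a book with $m\ge2$ pages has $\mu^*(B)\ge\max\{\frac15,\,2m-8\}$.
\end{claim}

\begin{proof}
Let $xy$ be the spine, and let $\tau\le2$ be the number of triangles of $B$ that bound faces. Let $w(x)$ be the amount that $x$ sends in (R3), plus the charge that $B$ receives from flags of nontriangular faces that lie at $x$ or on an edge from $x$ to a page. Define $w(y)$ likewise. No flag is counted twice, so $\mu^*(B)\ge w(x)+w(y)-\tau$. Since $w(x),w(y)\ge m-3$, we have $\mu^*(B)\ge2m-8$.

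By (F1) and Lemma~\ref{faces}, we have the following.
\begin{quote}
$(*)$ If $xya$ bounds a face, then the other face at $xa$ has length at least $6$, unless $m=2$ and that face is $axbw$.
\end{quote}
The exception cannot occur when $\tau=2$, as it would force $d(x)=3$. We now bound $w(x)$ in three cases.

Suppose that $d(x)\ge5$. Then $w(x)\ge1$. If $\tau=2$, then $(*)$ gives $w(x)\ge\frac53$.

Suppose that $d(x)=4$ and $m=3$. For each face $xya$, the other face at $xa$ has length at least $6$ and continues from $x$ to another page. So $w(x)\ge\frac23\tau$. If $\tau=0$, then the faces at the spine have length at least $6$ by Lemma~\ref{faces}, so $w(x)\ge\frac13$.

Suppose that $d(x)=4$ and $m=2$. Let $a,b$ be the pages, and let $xu$ be the free edge at $x$. Some corner at $x$ is formed by $xu$ and an edge to a page. By Lemma~\ref{faces}, the face of any such corner has length $5$ or at least $7$. So $w(x)\ge\frac15$, and each such corner on a face of length at least $7$ contributes three flags, of total charge at least $\frac9{14}$. If $\tau=2$, then $(*)$ shows that there are two of these, so $w(x)\ge\frac97$.

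In this last case, suppose further that $\tau=1$, that $xya$ is a face, that $d(y)=4$, and that $w(x)<\frac9{14}$. By $(*)$, the cyclic order at $x$ is $y,a,b,u$, and the corner $bxu$ lies on a face $xuvyb$. Here $v$ is the only neighbor of $y$ outside $B$. If the face at the corner $uxy$ had length less than $7$, it would be $xuvy$, contrary to (F1). Hence $w(x)\ge\frac15+\frac37=\frac{22}{35}$.

The same bounds hold for $y$. In all cases $w(x),w(y)\ge\frac15$, which settles $\tau=0$, and also $\tau=1$ when $x$ or $y$ has degree at least $5$. If $\tau=1$ and both are low, then $w(x),w(y)\ge\frac{22}{35}$. If $\tau=2$, then $w(x),w(y)\ge\frac97$. So $\mu^*(B)\ge\frac15$.
\end{proof}

Now let $B$ be a cluster that is not a book. Suppose that it has $n$ vertices, $e$ edges, $n_0$ inner vertices, $n_1$ loose vertices, and $\varphi$ internal faces. By Lemma~\ref{faces}, a face that contains an edge of $B$ and is not internal has length at least $6$, and at least $7$ if it also contains a free edge. Call the four flags in the two corners beside the free edge at a loose vertex \emph{special}. Define the \emph{surplus} $\sigma$ as the sum of the following nonnegative terms:
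\begin{itemize}
\item $\frac23(d(f)-3)$ for each internal face $f$;
\item the excess over $\frac3{14}$ of each special flag;
\item the excess over $\frac16$ of each other flag on an edge of $B$ whose face is not internal.
\end{itemize}

\begin{claim}\label{formula}
$\displaystyle \mu^*(B)=\tfrac23e-2n_0-\tfrac{10}{21}n_1+2(e-n-\varphi)+\sigma$.
\end{claim}

\begin{proof}
Rule (R3) gives $B$ the amount $2e-2n-2n_0-n_1$. Count $\frac16$ for each of the $4e$ flags on edges of $B$, for a total of $\frac23e$. An internal face $f$ changes this count by $d(f)-4-\frac13d(f)=-2+\frac23(d(f)-3)$. Counting $\frac3{14}$ for each special flag adds $4\cdot\frac3{14}-2\cdot\frac16=\frac{11}{21}$ for each loose vertex. The remaining charge is included in $\sigma$.
\end{proof}

\begin{claim}\label{others}
Every cluster $B$ other than a bead or a tight fan has $\mu^*(B)\ge\frac1{100}|E(B)|$. A tight fan has $\mu^*(B)\ge0$.
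\end{claim}

\begin{proof}
For books, use Claims~\ref{triangles} and~\ref{books}. Otherwise we apply Claim~\ref{formula} and Lemma~\ref{internal} to each graph $\Lambda$ of Lemma~\ref{clusters}. Note that an inner vertex has $d_B(v)\ge4$ and a loose vertex has $d_B(v)\ge3$.

\emph{$\Lambda$ is a triangle.} Then $B^+=K_5$ and $n_0=0$, so $\mu^*(B)\ge4-\frac{40}{21}$.

\emph{$\Lambda$ is a star plus an edge and has at least four vertices.} Contracting the new vertex of $B^+$ with a leaf of $\Lambda$ produces a $K_5$, so $B^+$ is nonplanar. Also $e\ge8$, $n_0\le2$, and $n_0+n_1\le4$. Hence $\mu^*(B)\ge\frac23e-\frac{104}{21}\ge\frac{e}{21}$.

\emph{$\Lambda$ is a tree of diameter $3$ with at least five vertices.} Let $b$ and $c$ be its nonleaves, where $b$ is adjacent to leaves $a,a'$ and $c$ is adjacent to a leaf $d$. After $cd$ is contracted in $B^+$, each of $a$, $a'$, and the contracted vertex is adjacent to $b$, the apex, and the new vertex. So $B^+$ is nonplanar. We have $n_0+n_1\le3$. If $n=6$, then $e=9$ and $n_0\le2$, so $\mu^*(B)\ge2-\frac{10}{21}$. Otherwise $e\ge11$ and $\mu^*(B)\ge\frac23e-6\ge\frac e{21}$.

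\emph{$\Lambda$ is a $4$-cycle.} If $n_0=0$, then $\mu^*(B)\ge\frac{16}3-\frac{50}{21}-2=\frac{20}{21}$. Otherwise the apex is low and is the only inner vertex. Then $n_1\le2$ because $G$ is reduced, and $\mu^*(B)\ge\frac{16}3-2-\frac{20}{21}-2=\frac8{21}$.

\emph{$\Lambda$ is a diamond.} Then $B=K_5^-$, and $B^+$ contains a subdivision of $K_5$. As $B$ is not a bead, $n_0\le2$. So $\mu^*(B)\ge6-4-\frac{30}{21}=\frac47$.

\emph{$\Lambda$ is a path $abcd$.} Here $\varphi\le3$, $n_0\le1$, and $n_0+n_1\le3$. Unless $(n_0,n_1)=(1,2)$, we get $\mu^*(B)\ge\frac{14}3-2-\frac{10}{21}-2=\frac4{21}$. So assume that $(n_0,n_1)=(1,2)$. Then
\[
\mu^*(B)=-\tfrac27+2(3-\varphi)+\sigma .
\]
If $B$ is not tight, then $\varphi\le2$ or some internal face is not a triangle, so $\mu^*(B)\ge\frac8{21}$. If $B$ is tight, then ten flags on edges of $B$ lie on faces that are not internal. These faces have length at least $7$ by Lemma~\ref{faces}$(i)$. Six of the ten flags are not special, so $\sigma\ge\frac6{21}$ and $\mu^*(B)\ge0$.
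\end{proof}

A corner is \emph{mixed} for $B$ if exactly one of its two edges lies in $B$.

\begin{claim}\label{beads}
Every bead $B$ has $\mu^*(B)\ge0$. If two mixed corners at a tip that is not loose lie on faces of length at least $7$, then $\mu^*(B)\ge\frac2{21}$.
\end{claim}

\begin{proof}
The graph $B^+$ is nonplanar, so $\varphi\le4$, and Claim~\ref{formula} gives
\[
\mu^*(B)=-\tfrac{10}{21}n_1+2(4-\varphi)+\sigma .
\]
The two corners in the second statement contribute at least $\frac2{21}$ to $\sigma$. Since $n_1\le1$, we are done unless $n_1=1$ and $\varphi=4$. In that case, let $x$ be the loose tip, let $xu$ be its free edge, and let $y$ be the other tip. It suffices to find surplus $\frac{10}{21}$ without using the mixed corners at $y$.

Starting from each of the two corners beside $xu$, follow the face into $B$ until it first leaves $B$. Call the resulting walk in $B$ a \emph{passage}. It ends at $x$ or at $y$.

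Suppose that a passage ends at $x$. Its face contains $xu$ twice, the passage of length at least $3$, and a closed walk from $u$ of length at least $3$. So the face has length at least $8$. The four special flags give surplus at least $4(\frac14-\frac3{14})=\frac17$. The corners inside the passage contain at least four flags and give at least $4(\frac14-\frac16)=\frac13$. The total is at least $\frac{10}{21}$.

Now suppose that both passages end at $y$. A walk from $y$ to $x$ whose first and last edges lie outside $B$ has length at least $5$. Indeed, if it avoids the cores, this holds because $x$ and $y$ are nonadjacent and are joined in $B$ by paths of lengths $2$, $3$, and $4$. Otherwise it uses at least two edges before it enters $B$, two edges in $B$, and the last edge. Hence a passage of length $j$ lies on a face of length at least $j+5$. It gives surplus at least $\frac2{21}$ if $j=2$, and at least $\frac1{14}+\frac13$ if $j\ge3$. This is enough unless both passages have length $2$.

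In that remaining case, the embedding of $B$ from the proof of Lemma~\ref{internal} has a face $W$ containing a walk $ypxqy$. Every planar embedding of $K_5^-$ is a triangulation, so this embedding is not planar and has at most five faces. Thus its faces are $W$ and the four internal ones, and their lengths sum to $18$. So $W$ has length at most $6$. It consists of $ypxqy$ and a closed walk that is empty or has length at least $3$, so it has length $4$. The internal faces therefore have total length $14$, and they give surplus $\frac43$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
All final charges are nonnegative, so $g\ge2$. Call a cluster $B$ \emph{good} if $\mu^*(B)\ge\frac1{100}|E(B)|$, and let
\[
Y=\sum_{B\text{ good}}|E(B)|+\sum_{v\text{ rich}}(\alpha(v)+\beta(v)).
\]
By Claim~\ref{vertices}, $Y\le400(g-2)$.

We first show that there are at most $Y$ tight fans. Let $a$ be an end of the path of a tight fan $B$, so that $d_B(a)=2$ and $d(a)\ge5$. Suppose that $a$ is not rich. Then $a$ has no free edge and lies in exactly one other cluster $B'$, and $d_{B'}(a)\ge3$. As $a$ is not low, $B'$ is not a tight fan. At least two corners at $a$ are formed by an edge of $B$ and an edge of $B'$, and their faces have length at least $7$ by Lemma~\ref{faces}. So $B'$ is good by Claims~\ref{others} and~\ref{beads}. We assign $B$ to $a$ if $a$ is rich, and to the pair $(B',a)$ otherwise. A rich vertex $a$ receives at most $\alpha(a)$ fans, and a good cluster $B'$ receives at most $|V(B')|\le|E(B')|$. This proves the bound.

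Consequently, the clusters other than beads have at most $8Y$ edges in total, and hence at most $8Y$ vertices.

Call a vertex a \emph{node} unless it is a core of a bead, a loose tip of a bead, or a joint. Regard the beads and the edges outside beads as links. Each loose tip and each joint lies in exactly two links. So if there is no node, then $G$ is a closed chain. Otherwise the links form chains with ends at nodes, and these chains are the edges of a multigraph $M$ on the set of nodes.

Each edge of a cluster other than a bead is a chain by itself, and there are at most $8Y$ of these. Every other chain begins and ends with a free edge or a bead. The rich nodes account for at most $Y$ such ends. A node that is not rich lies in a cluster other than a bead and accounts for at most one such end. Therefore
\[
|E(M)|\le8Y+\tfrac12(Y+8Y)\le5000(g-2).\qedhere
\]
\end{proof}

\section{Consequences}\label{sec:con}

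We use two standard facts about Euler genus \cite{MT}. It is additive over blocks and components, and identifying two vertices raises it by at most $2$. A chain is planar, so attaching a chain between two vertices, or a closed chain at one vertex, raises the Euler genus by at most $2$.

The next proposition contains Theorem~\ref{main}, since critical graphs are connected and reduced.

\begin{proposition}\label{robust}
The conclusion of Theorem~\ref{main} holds for every connected reduced $K_5$-free graph $G$ of Euler genus $g$ in which $t$ edges meet every $6$-cycle.
\end{proposition}

\begin{proof}
Replace each of the $t$ edges by a chain of three copies of $K_5^-$. The resulting graph $G'$ has Euler genus at most $g+2t$. A cycle using a new edge lies in one copy of $K_5^-$ or has length at least $7$. So $G'$ has no $6$-cycle, and it has no $K_5$. All tips of the new copies have degree at least $6$, so $G'$ is reduced.

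Apply Theorem~\ref{structure} to $G'$. The internal vertices of the new chains are cores and joints, so each new chain lies within one chain of the decomposition constructed in its proof. Turning the new chains back into edges gives the required description of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
We shorten long chains by the usual finite-state argument. The \emph{type} of a chain with ends $u,v$ records two things. The first is the set of pairs of colors on $u,v$ that extend to an ordinary $4$-coloring. The second is, for all $4$-sets $U$ and $V$, the family of subsets of $U\times V$ that arise as the set of extendable pairs under some $4$-list assignment with $L(u)=U$ and $L(v)=V$. Types are invariant under renaming colors, so there is a finite number $K$ of them.

Call a chain in a graph \emph{bare} if only its two ends are incident with other edges. Replacing a bare chain by a chain of the same type affects neither $4$-colorability nor $4$-choosability.

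If $G$ contains $K_5$, output $K_5$. Otherwise, apply the following operations as long as possible.
\begin{enumerate}[(a)]
\item Delete a vertex of degree at most $3$.
\item Delete four low vertices that induce a diamond.
\item Find a bare chain with $K+7$ links. Among its initial segments with at least seven links, two have the same type. Replace the longer of these by the shorter.
\end{enumerate}
Each operation involves a bounded number of vertices and decreases the number of vertices, so the process takes polynomial time. Each preserves $4$-colorability and $4$-choosability in both directions, and each produces a minor. None creates a $K_5$ or a $6$-cycle, since the chain left by (c) has at least seven links.

Let the components of the final graph have Euler genus $g_1,g_2,\dots$, and let $t_i$ be the least number of edges meeting all $6$-cycles of the $i$th component. Then $\sum g_i\le g$ and $\sum t_i\le t$. Each component is reduced, so Proposition~\ref{robust} applies, and $g_i+2t_i\ge2$. Since (c) no longer applies, every chain in the resulting description has at most $K+7$ links. So the $i$th component has $O(g_i+t_i)$ vertices, and the final graph has $N=O(k)$ vertices.

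It remains to test at most $4^N$ colorings for each of at most $(4N)^{4N}$ list assignments, or for a single assignment in the case of $4$-colorability.
\end{proof}

The next proof uses the exponential growth argument of Postle and Thomas \cite{PT}.

\begin{proof}[Proof of Theorem~\ref{width}]
Suppose that a critical graph $G$ without $6$-cycles is embedded with edge-width $w\ge4$ in a surface of Euler genus $g$. We show that $w=O(\log(g+2))$. By Theorem~\ref{main}, $G$ is not planar. If a connected subgraph has a spanning tree all of whose fundamental cycles are contractible, then it lies in a disc \cite{MT}. In particular, $G$ contains no $K_5$, and every copy of $K_5^-$ lies in a disc.

We claim that $G$ has no bead. Otherwise the triangle on the cores of a bead bounds a disc that contains exactly one tip $x$. The vertices inside this disc induce a connected planar graph, joined to the rest of $G$ only by the three edges from $x$ to the cores. Take two copies of this graph, and join the copies of $x$ by a chain of two copies of $K_5^-$. The result is planar, reduced, and free of $6$-cycles, contrary to Theorem~\ref{structure}. So $G$ has no bead, and Theorem~\ref{structure} gives $|V(G)|\le|E(G)|\le5000g$.

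Fix a vertex $v$. Let $D_r$ be the set of vertices at distance at most $r$ from $v$, and let $S_r=D_r\setminus D_{r-1}$. Suppose that $r\ge1$ and $2r+1<w$. A breadth-first search tree shows that $G[D_r]$ is planar, and so $S_r\ne\emptyset$. Form $H$ from $G[D_r]$ by attaching at each vertex of $S_r$ a closed chain of four copies of $K_5^-$, with that vertex as a tip. Then $H$ is connected and reduced, has neither $K_5$ nor $6$-cycles, and has Euler genus at most $2|S_r|$.

The vertices of $S_r$ have degree at least $7$ in $H$, and those of $D_{r-1}$ lie in no bead of $H$. So $H$ is not a closed chain, and every vertex of $D_r$ belongs to the multigraph given by Theorem~\ref{structure}. This multigraph is connected, so
\[
|D_r|\le5000(2|S_r|-2)+1\le10^4|S_r|.
\]
Hence $|D_r|\ge(1+10^{-4})|D_{r-1}|$. Taking $r=\lfloor w/2\rfloor-1$ gives $(1+10^{-4})^r\le5000g$, as required.
\end{proof}

\section{Sharpness Examples}\label{sec:sharp}

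Choi's examples show that the chains in Theorem~\ref{main} cannot be avoided. The same construction shows that the size of the skeleton has the right order.

Given a graph $H$, form $H^*$ by replacing each edge with a chain that consists of three copies of $K_5^-$ followed by an edge. Then $H^*$ has no $6$-cycle, and its Euler genus is at most $2|E(H)|$. The tips of $K_5^-$ agree in every $4$-coloring, so $H^*$ is $4$-colorable if and only if $H$ is.

\begin{theorem}
The following hold for graphs without $6$-cycles.
\begin{enumerate}[$(i)$]
\item The dependence on $g$ in Theorems~\ref{main} and~\ref{width} is optimal up to a constant factor.
\item Some of these graphs are $4$-colorable but not $4$-choosable.
\item Assuming the Exponential Time Hypothesis, $4$-colorability cannot be decided in time $2^{o(g)}n^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ Let $H$ be the join of an odd cycle with $K_2$. It has $p$ vertices and fewer than $3p$ edges. It is not $4$-colorable, but deleting any edge makes it so. Deleting an edge from one of the chains of $H^*$ allows the ends of that chain to receive the same color, so $H^*$ is critical. Its Euler genus is less than $6p$. Each vertex of $H$ lies in at least four links of $H^*$, so any multigraph describing $H^*$ has at least $p$ vertices and at least $p-1$ edges.

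For Theorem~\ref{width}, the probabilistic construction of Erd\H os \cite{Er} gives graphs with girth at least $w\ge7$, chromatic number at least $5$, and $2^{O(w)}$ edges. These have Euler genus $2^{O(w)}$, and their edge-width is at least $w$ in every embedding.

$(ii)$ Let $H=K_{4,256}$, with a $4$-list assignment $L$ from which it cannot be colored \cite{ERT}. Then $H^*$ is $4$-colorable. If the chain replacing $uv$ starts at $u$, give all its internal vertices the list $L(u)$. The color of $u$ is then copied to the neighbor of $v$ on the chain, so $H^*$ has no coloring from these lists.

$(iii)$ Such an algorithm, applied to $H^*$, would decide $4$-colorability of $H$ in time $2^{o(|E(H)|)}|V(H)|^{O(1)}$. This contradicts the hypothesis \cite{IPZ}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CWZ} L.~Cai, W.~Wang, and X.~Zhu.
Choosability of toroidal graphs without short cycles.
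\emph{J. Graph Theory}, 65:1--15, 2010.

\bibitem{CW} P.~Chen and T.~Wang.
Toroidal graphs without $K_5^-$ and 6-cycles.
arXiv:2502.17133, 2025.

\bibitem{Ch} I.~Choi.
Toroidal graphs containing neither $K_5^-$ nor 6-cycles are 4-choosable.
arXiv:1307.3293, 2013.

\bibitem{Er} P.~Erd\H os.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{ERT} P.~Erd\H os, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
\emph{Congr. Numer.}, 26:125--157, 1980.

\bibitem{FJMS} G.~Fijav\v z, M.~Juvan, B.~Mohar, and R.~\v Skrekovski.
Planar graphs without cycles of specific lengths.
\emph{European J. Combin.}, 23:377--388, 2002.

\bibitem{Gu} S.~Gutner.
The complexity of planar graph choosability.
\emph{Discrete Math.}, 159:119--130, 1996.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

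\bibitem{MT} B.~Mohar and C.~Thomassen.
\emph{Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{PT} L.~Postle and R.~Thomas.
Hyperbolic families and coloring graphs on surfaces.
\emph{Trans. Amer. Math. Soc. Ser. B}, 5:167--221, 2018.

\bibitem{Th94} C.~Thomassen.
Every planar graph is 5-choosable.
\emph{J. Combin. Theory Ser. B}, 62:180--181, 1994.

\bibitem{Th97} C.~Thomassen.
Color-critical graphs on a fixed surface.
\emph{J. Combin. Theory Ser. B}, 70:67--100, 1997.

\bibitem{Vo} M.~Voigt.
List colourings of planar graphs.
\emph{Discrete Math.}, 120:215--219, 1993.

\bibitem{WL} W.~Wang and K.-W. Lih.
The 4-choosability of planar graphs without 6-cycles.
\emph{Australas. J. Combin.}, 24:157--164, 2001.

\end{thebibliography}

\end{document}
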